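\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\X}{(X,o)}
\newcommand{\du}[1]{\bar A_{#1}}
\DeclareMathOperator{\di}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cond}[thm]{Condition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{clm}{Claim}
\numberwithin{equation}{section}

\begin{document}

\title[Complete intersections with prescribed intersection matrix]
{Complete intersection surface singularities with prescribed intersection matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
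The resolution graph of a complete intersection surface singularity is numerically Gorenstein, but the converse is false. We prove the converse for a class of trees when the exceptional curves have large genus.

Let $\Gamma$ be a negative definite weighted tree whose discriminant group is generated by the dual cycle of one vertex. Give large genera to this vertex and to the nodes, the smallest genus being at least a constant times the squared logarithm of the largest. Then the resulting graph belongs to an isolated complete intersection singularity if and only if it is numerically Gorenstein. In particular, every homology sphere singularity link becomes the link of a complete intersection after handles are added to the bases of its Seifert pieces. No semigroup condition is required.
\end{abstract}

\maketitle

\section{Introduction}

The topology of a normal complex surface singularity $\X$ is recorded by its resolution graph, that is, by the intersection matrix and the genera of the exceptional curves \cite{n-plumbing}. Every negative definite graph occurs \cite{grauert}. It is much harder to decide which graphs belong to an isolated complete intersection singularity (ICIS), and to find equations for such a singularity. One necessary condition is that the graph be {\itshape numerically Gorenstein}, which means that its canonical cycle is integral. Popescu-Pampu \cite{pp} proved that this condition characterizes the graphs of Gorenstein singularities. It does not characterize those of complete intersections: an elliptic curve of self-intersection $-d$ contracts to a complete intersection only for $d\le 4$ \cite{laufer}.

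The main source of complete intersections with prescribed topology is the work of Neumann and Wahl \cite{nw-CI,nw-HS}, which extends a theorem of Neumann \cite{n-abel} on the quasihomogeneous case. They realize a unimodular tree of rational curves by an ICIS of splice type whenever it satisfies the {\itshape semigroup condition}. For other trees of rational curves they obtain, under a further condition, abelian quotients of complete intersections. Okuma \cite{okuma} showed that these quotients include all rational singularities and all minimally elliptic ones with $\Q$-homology sphere link. When the semigroup condition fails, the splice equations cannot be written down. Wahl \cite[\S 3]{wahl} asks whether the two-node splice diagram $(2,3,1;2,3,37)$, for which it fails, nevertheless comes from a complete intersection.

We study the realization problem with the intersection matrix fixed and the genera varying. Let $\Gamma$ be a negative definite weighted tree, and let $V$ be a nonempty set of vertices containing all nodes (vertices of valency at least $3$). For $g=(g_v)\in\Z_{\ge0}^V$, let $\Gamma(g)$ be the graph in which $v\in V$ has genus $g_v$ and the other vertices have genus $0$. We say that a singularity {\itshape has graph} $\Gamma(g)$ if some good resolution has this graph. Given $C>0$, we call $g$ {\itshape $C$-large} if
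$$
\min_{v}g_v\ \ge\ C\,\bigl(\log(2+\max_{v}g_v)\bigr)^2 .
$$
The $C$-large vectors have density one, and they include all but finitely many of the vectors whose ratios $g_v/g_w$ lie below a given bound. We consider the following condition.

\begin{cond}\label{c:cyclic}
There is a vertex $v_0\in V$ whose dual cycle generates the discriminant group of $\Gamma$.
\end{cond}

It holds if $\Gamma$ is unimodular. If $V$ consists of all vertices, it also holds whenever the discriminant group is cyclic of prime power order. Our main result is the following.

\begin{thm}\label{t:main}
Assume Condition~\ref{c:cyclic}. There is a constant $C$ such that, for every $C$-large $g$, the graph $\Gamma(g)$ is the graph of an ICIS if and only if it is numerically Gorenstein. The embedding dimension can be bounded independently of $g$.
\end{thm}

A unimodular graph is always numerically Gorenstein, so we obtain:

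\begin{cor}\label{c:unimodular}
Let $\Gamma$ be the graph of any normal surface singularity with integral homology sphere link. There is a constant $C$ such that $\Gamma(g)$ is the graph of an ICIS for every $C$-large $g$.
\end{cor}

Thus an obstruction to realizing a homology sphere by a complete intersection cannot depend on the splice diagram alone; it has to use the genera. Example~\ref{e:wahl} gives equations for Wahl's diagram in which only one curve has positive genus.

The proof has two parts. The first constructs a complete intersection with the given intersection matrix, with almost no control of the genera. The second is the following theorem, which needs no hypothesis on the discriminant group. Here $K(g)$ denotes the canonical cycle of $\Gamma(g)$.

\begin{thm}\label{t:spread}
Let $\Gamma$ be any negative definite weighted tree, and suppose that $\Gamma(g^0)$ is the graph of an ICIS for some $g^0$. There is a constant $C$ such that $\Gamma(g)$ is the graph of an ICIS whenever $g$ is $C$-large and $K(g)-K(g^0)$ is twice an integral cycle.
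\end{thm}

These results leave part of the realization problem untouched. We do not answer Wahl's question in genus zero, we do not treat graphs with cycles, and we do not know whether Condition~\ref{c:cyclic} or the logarithmic bound can be dropped.

Several ingredients are borrowed. Cyclic covers are a classical source of singularities with computable graphs; see \cite{nw-casson,nemethi}. The induction on end nodes follows \cite{nw-CI,okuma}, and the local model at a node is Neumann's \cite{n-abel}. The new step is a finite flat cover which replaces one chain of the graph by a star-shaped branch and preserves the rest of the intersection matrix. Its equations use a semigroup, but they only require a large prime to lie in that semigroup. This is why no semigroup condition appears.

Section~\ref{s:pre} sets up partial resolutions with toric points. In Section~\ref{s:cyclic} we use cyclic covers to change the genera and to treat star-shaped graphs. Section~\ref{s:insert} contains the insertion of a branch. The two theorems are proved in Section~\ref{s:main}.

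\section{Preliminaries}\label{s:pre}

We keep $\Gamma$ and $V$ as above. The curve corresponding to a vertex $v$ is written $A_v$, and $\du v$ is the $\Q$-cycle with $\du v\cdot A_u=-\delta_{uv}$. For a subgraph $T$, let $H(T)$ be its discriminant group and $\det T$ the order of $H(T)$; the empty graph has determinant $1$. A {\itshape branch} of $v$ is a connected component $B$ of $\Gamma-v$. Its {\itshape first vertex} $b$ is the one adjacent to $v$. We put
$$
\alpha(B)=\det B,\qquad \beta(B)=\det(B-b).
$$
In the lattice of $B$ we have $-\du b^{\,2}=\beta(B)/\alpha(B)$. Contracting $B$ raises the self-intersection number of $A_v$ by this amount.

\begin{lem}\label{l:coprime}
The class of $\du{v_0}$ generates $H(\Gamma)$ if and only if, for every vertex $u$, the branches of $u$ not containing $v_0$ have pairwise coprime determinants. In that case, for each such branch $B$, the group $H(B)$ is generated by the dual cycle of the first vertex and $\alpha(B)$ is prime to $\beta(B)$. Likewise $\det\Gamma$ is prime to $\det(\Gamma-v_0)$.
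\end{lem}
\begin{proof}
Let $B_i$ be the branches of $v_0$, with first vertices $b_i$. The presentation of $H(\Gamma)$ by the intersection matrix shows that $H(\Gamma)/\langle\du{v_0}\rangle$ is the quotient of $\bigoplus H(B_i)$ by the single element $(\du{b_i})_i$. It vanishes exactly when each $\du{b_i}$ generates $H(B_i)$ and the orders are pairwise coprime. Now apply induction to the $B_i$. The remaining assertions hold because the discriminant form is nondegenerate, so that the square of a generator has denominator equal to the order of the group.
\end{proof}

\begin{defn}
A {\itshape model} of $\X$ is a normal partial resolution $\pi\colon M\to X$ with reduced exceptional divisor $A=\sum A_v$, together with a reduced divisor $D$ without compact components, satisfying the following. The curve $A$ is a tree of smooth curves. At each point of $A$, either $M$ and $A+D$ are smooth, or $(M,A+D)$ is isomorphic to an affine toric surface with its boundary, at the fixed point. A point of the second kind is called a {\itshape corner}.
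\end{defn}

A corner $Q$ is described by a lattice $\Lambda_Q\cong\Z^2$ and the two primitive generators $\nu,\nu'$ of a cone. Its {\itshape order} is $[\Lambda_Q:\Z\nu+\Z\nu']$. A divisor $Z$ supported on $A+D$ defines a linear form on $\Lambda_Q\otimes\Q$, whose values on $\nu,\nu'$ are the coefficients of $Z$. It is Cartier at $Q$ if and only if this form is integral on $\Lambda_Q$. We write $Z_v$ for the coefficient of $A_v$ in $Z$, and call $Z-\sum Z_vA_v$ the {\itshape horizontal part}. Let $\delta_v$ be the number of corners on $A_v$. A {\itshape curvette} is a smooth curve germ meeting $A$ transversally at a smooth point of $M$ and of $A$. We freely add curvettes to $D$ and remove them again.

Suppose $X$ has graph $\Gamma(g)$. The components of $\Gamma-V$ are chains of rational curves. Put a curvette at the free end of each chain that has one, and contract all the chains. The result is a model whose curves $A_v$ are indexed by $V$. Its {\itshape type}, by which we mean the incidence relations, the triples $(\Lambda_Q,\nu,\nu')$ and the rational numbers $A_v^2$, depends only on $(\Gamma,V)$. Conversely, a singularity with a model of this type has graph $\Gamma(g)$, where $g_v$ is the genus of $A_v$; one only has to subdivide the cones. If a branch $B$ of $v$ is one of the chains, and $\alpha=\alpha(B)$, $\beta=\beta(B)$, then its corner is $(\Z^2,(1,0),(-\beta,\alpha))$. This is the germ
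\begin{equation}\label{eq:corner}
\C^2/\mu_\alpha,\qquad \zeta\cdot(T,t)=(\zeta^{\beta}T,\zeta t),\qquad A_v=\{T=0\},\quad D=\{t=0\}.
\end{equation}

We identify the divisors supported on $A+D$ in all models of this type. Let $L$ be the group of Cartier divisors supported on $A$, and $q$ the product of the orders of the corners. Then $qA_v\in L$ for every $v$. Under pull-back, the Cartier divisors supported on $A+D$ correspond to the integral divisors on the resolution which are supported on its preimage and have degree zero on the contracted curves. Define
$$
\Theta(g)=D+\sum_{v\in V}a_v(g)A_v\qquad\text{by}\qquad \Theta(g)\cdot A_v=2g_v-2+\delta_v .
$$
This divisor is numerically equivalent to $K_M+A+D$. Hence $a_v(g)-1$ is the coefficient of $A_v$ in $K(g)$, and $\Gamma(g)$ is numerically Gorenstein if and only if $\Theta(g)$ is Cartier. Moreover, $K(g)-K(g')$ is twice an integral cycle if and only if $\Theta(g)-\Theta(g')\in2L$.

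\begin{lem}\label{l:classes}
Assume Condition~\ref{c:cyclic}.
\begin{enumerate}
\item Every divisor $D'$ with $0\le D'\le D$ is the horizontal part of a Cartier divisor.
\item Let $\Gamma(g)$ and $\Gamma(g')$ be numerically Gorenstein. If $\det\Gamma$ is odd, or if $a_{v_0}(g)\equiv a_{v_0}(g')\pmod 2$, then $\Theta(g)-\Theta(g')\in 2L$.
\end{enumerate}
\end{lem}
\begin{proof}
We work on the resolution. The class of $D'$ in $H(\Gamma)$ is a multiple of $\du{v_0}$. So there is an integral cycle $F$ such that $D'+F$ has degree zero on all curves other than $A_{v_0}$. This gives (1).

For (2), let $F=K(g)-K(g')$. It is integral and has even degree on every curve, so $F/2$ defines an element of order at most $2$ in $H(\Gamma)$. Suppose this element is nonzero. Then $d=\det\Gamma$ is even, and $F$ is congruent to $d\du{v_0}$ modulo twice the integral cycles. The coefficient of $A_{v_0}$ in $d\du{v_0}$ is $\det(\Gamma-v_0)$, which is odd by Lemma~\ref{l:coprime}. This contradicts the hypothesis.
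\end{proof}

\begin{lem}\label{l:free}
Let $Z$ be a Cartier divisor on a model, supported on $A+D$, with effective horizontal part and
\begin{equation}\label{eq:deep}
-Z\cdot A_v\ge 2g_v+\delta_v+1\qquad\text{for all }v.
\end{equation}
Then a general $f\in H^0(\cO_M(-Z))\subset\m_{X,o}$ has divisor $Z+R$, where $R$ is a disjoint union of curvettes avoiding the corners and any given finite subset of $A$.
\end{lem}
\begin{proof}
The Weil divisor $-Z-A-K_M$ has positive degree on each $A_v$, and $M$ has quotient singularities. The relative Kawamata--Viehweg theorem \cite[Theorem 1-2-5]{kmm} (see also \cite{sakai}) gives $H^1(\cO_M(-Z-A))=0$. Thus all sections of $\cO_A(-Z)$ lift to $M$. Since $A$ is a nodal tree and the degree on $A_v$ is at least $2g_v$, the sheaf $\cO_A(-Z)$ is generated by its sections. We conclude by Bertini's theorem.
\end{proof}

\section{Cyclic covers}\label{s:cyclic}

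This section contains two constructions. One changes the genera of a complete intersection and keeps its type. The other starts the induction of Section~\ref{s:insert}.

\begin{lem}\label{l:cyclic}
Let $X$ be an ICIS with a model $M$. Let $f\in\m_{X,o}$ be a function whose divisor on $M$ is supported on $A+D$ and has reduced horizontal part. Assume that $\di(f)\colon\Lambda_Q\to\Z/n$ is surjective at every corner $Q$. Then $X_1=\{z^n=f\}\subset X\times\C$ is an ICIS, and the normalization $M_1$ of $M$ in $X_1$ is a model of $X_1$. There is one curve over each $A_v$. There is one corner over each corner $Q$, and its lattice is the kernel of $\Lambda_Q\to\Z/n$.
\end{lem}
\begin{proof}
The divisor of $f$ on $X\setminus\{o\}$ is smooth, so $X_1$ has an isolated singularity. Locally on $M$ the function $f$ is a monomial times a unit, and a unit has an $n$-th root. Hence $M_1\to M$ is locally the toric morphism given by the stated sublattice. The reduced preimage of $A_v$ is smooth. It is connected because it has only one point over a corner.
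\end{proof}

\begin{prop}\label{p:genus}
Let $X$ be an ICIS with graph $\Gamma(g)$, and $n$ a prime. Let $Z,Z'$ be Cartier divisors with horizontal parts $D$ and $0$, both satisfying \eqref{eq:deep}. Assume that $n$ divides no $Z_v$, no $Z'_v$, and no $Z_vZ'_w-Z_wZ'_v$ for distinct curves $A_v,A_w$ which meet. Then for general $f\in H^0(\cO_M(-Z))$ and $f'\in H^0(\cO_M(-Z'))$, the germ
$$
\{z^n=f,\ z'^{\,n}=f'\}\subset X\times\C^2
$$
is an ICIS with graph $\Gamma(g')$, where
\begin{equation}\label{eq:theta}
\Theta(g')=n\,\Theta(g)-(n-1)(Z+Z').
\end{equation}
\end{prop}
\begin{proof}
Write $\di(f)=Z+R$ and $\di(f')=Z'+R'$ with $R,R'$ disjoint, and add $R+R'$ to $D$. At every corner the values of $\di(f)$ and $\di(f')$ on $\nu,\nu'$ form a matrix which is invertible modulo $n$. So the two forms map $\Lambda_Q$ onto $(\Z/n)^2$, and the kernel is $n\Lambda_Q$. Applying Lemma~\ref{l:cyclic} twice, we get an ICIS with a model $\varphi\colon M'\to M$. Its corners are $(n\Lambda_Q,n\nu,n\nu')\cong(\Lambda_Q,\nu,\nu')$. In particular the curves over $R+R'$ are curvettes, and we remove them from $D$.

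We have $\deg\varphi=n^2$ and $\varphi^*A_v=nA'_v$, so that $(A'_v)^2=A_v^2$. Thus $M'$ has the same type as $M$. The map $A'_v\to A_v$ has degree $n$. It is totally ramified over $\delta_v-(Z+Z')\cdot A_v$ points and unramified elsewhere. The Hurwitz formula gives \eqref{eq:theta}.
\end{proof}

We shall follow the parity of $a_{v_0}$ by means of adjunction. Let $Y\subset X\times\C^k$ be an ICIS which is finite over the ICIS $X$ and defined by $k$ equations. Let $J$ be their Jacobian determinant in the last $k$ variables. If $\omega$ generates the dualizing module of $X$, then $\omega/J$ generates that of $Y$. Therefore, if a curve $A'$ lies over $A_v$ with ramification index $\epsilon$, the corresponding numbers satisfy
\begin{equation}\label{eq:adj}
a'=\epsilon\, a_v-\operatorname{ord}_{A'}J .
\end{equation}

\begin{prop}\label{p:star}
Assume Condition~\ref{c:cyclic} and $V=\{v_0\}$. Then $\Gamma(g)$ is the graph of an ICIS for some $g$. If $\det\Gamma$ is even, the parity of $a_{v_0}(g)$ can be prescribed.
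\end{prop}
\begin{proof}
The branches of $v_0$ are chains, with invariants $(\alpha_i,\beta_i)$, $1\le i\le k$. We may assume $k\ge2$ by adding curvettes, for which $(\alpha_i,\beta_i)=(1,0)$. Put $N=\prod\alpha_i$, $\gamma_i=N/\alpha_i$ and $d=\det\Gamma$. The numbers $d,\alpha_1,\dots,\alpha_k$ are pairwise coprime by Lemma~\ref{l:coprime}. The required type has one curve $A$, with $A^2=-d/N$ and with corners of orders $\alpha_i$. These data determine the type, because the congruence $d/N+\sum\beta_i/\alpha_i\equiv0\pmod 1$ determines each $\beta_i$ modulo $\alpha_i$.

Let $X$ be a Brieskorn complete intersection in the variables $x_1,\dots,x_k$ with exponents $\alpha_1,\dots,\alpha_k$. Its blowing up with weights $\gamma_i$ is a model with $A^2=-1/N$, and $\{x_i=0\}$ meets $A$ at a corner of order $\alpha_i$. Take
$$
f=x_1\cdots x_k\,\phi(x_1^{\alpha_1},x_2^{\alpha_2}),
$$
where $\phi$ is a general binary form whose degree $j$ satisfies $\sum\gamma_i+jN=dl$ for an integer $l$. Add the zeros of $\phi$ to $D$ and apply Lemma~\ref{l:cyclic} to $z^d=f$. At each corner the new lattice has index $d$ and the new generators are $\nu$ and $d\nu'$, where $\nu$ corresponds to $A$. So the orders do not change. The cover is unramified at the general point of $A$, so the self-intersection number becomes $-d/N$.

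By \eqref{eq:adj} we have $a_{v_0}=a-(d-1)l$, where $a$ is independent of $j$. Replacing $j$ by $j+d$ replaces $l$ by $l+N$. If $d$ is even, this changes the parity.
\end{proof}

\section{Inserting a branch}\label{s:insert}

Throughout this section we assume Condition~\ref{c:cyclic} and $\#V\ge2$. Let $w\in V$ be a vertex farthest from $v_0$, and let $v$ be the next vertex of $V$ on the path from $w$ to $v_0$. The branch $B$ of $v$ containing $w$ contains no other vertex of $V$, so it is star-shaped with center $w$. Let $b$ be its first vertex, and put $\alpha=\alpha(B)$, $\beta=\beta(B)$.

Since $\alpha$ and $\beta$ are coprime, there is a chain with the same two invariants. It is obtained from a regular subdivision of the cone spanned by $(1,0)$ and $(-\beta,\alpha)$ whose first interior ray is $(0,1)$. Let $\Gamma'$ be the tree obtained by replacing $B$ with this chain, and let $V'=V\setminus\{w\}$. The replacement preserves negative definiteness and the determinant of every subtree containing $B$. By Lemma~\ref{l:coprime}, the pair $(\Gamma',V')$ again satisfies Condition~\ref{c:cyclic}.

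\begin{thm}\label{t:insert}
If $\Gamma'(g')$ is the graph of an ICIS $X$, then there is an ICIS $Y$, finite over $X$, with graph $\Gamma(g)$ for some $g$. Here $g_w=0$ and $a_{v_0}(g)\equiv a_{v_0}(g')\pmod 2$.
\end{thm}

We first describe the germ that will be inserted. Let $r$ be the determinant of the arm of $B$ ending in $b$, with $r=1$ if $b=w$. Let $\alpha_1,\dots,\alpha_k$ be the determinants of the other arms. They are pairwise coprime, and we arrange $k\ge2$ by adding empty arms. Put $N=\prod\alpha_i$ and $\gamma_i=N/\alpha_i$. The curve
\begin{equation}\label{eq:curve}
\eta_1^{\alpha_1}=\dots=\eta_k^{\alpha_k}
\end{equation}
is reduced and irreducible, with normalization $\eta_i=\sigma^{\gamma_i}$. We give the variables $\tau$ and $\eta_i$ the weights $N$ and $r\gamma_i$, and we let $\mu_\alpha$ act by
\begin{equation}\label{eq:action}
\zeta\cdot(\tau,\eta_1,\dots,\eta_k)=(\zeta^\beta\tau,\zeta^{\gamma_1}\eta_1,\dots,\zeta^{\gamma_k}\eta_k).
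\end{equation}

\begin{lem}[cf. \cite{n-abel}, \cite{nw-CI}]\label{l:local}
We have $r\beta\equiv N\pmod\alpha$, and there are constants $c_2,\dots,c_k$ with the following property. Let $\rho_i(\tau,\eta)$ be power series of weighted order greater than $rN$ on which $\mu_\alpha$ acts through $\zeta^N$. Then
$$
W=\{\eta_i^{\alpha_i}-\eta_1^{\alpha_1}=c_i\tau^r+\rho_i,\quad 2\le i\le k\}
$$
is an ICIS, and $\mu_\alpha$ acts freely on $W\setminus\{o\}$. The quotient has a good resolution with graph $B$ and rational curves, on which $\{\tau=0\}$ becomes a curvette of $A_b$.
\end{lem}
\begin{proof}
Take a quasihomogeneous singularity with graph $B$ and rational curves. Each of the $k+1$ arms determines an orbit closure; for an empty arm we choose a general one. Let $\ell$ be the orbit closure belonging to $r$. It is a curvette of $A_b$. By Neumann's theorem \cite{n-abel}, the universal abelian cover is the Brieskorn complete intersection $W$ with $\rho_i=0$ and suitable $c_i$. The covering group has order $\alpha$ and acts diagonally, and $\{\tau=0\}$ is the reduced preimage of $\ell$.

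We identify the action. On the resolution, the invariant function $\tau^\alpha$ has divisor $\alpha(\ell+\du b)$. Near $\ell\cap A_b$ it therefore equals $x^\beta\xi^\alpha$ in suitable coordinates. Since $\beta$ is prime to $\alpha$, the cover is there given by $s^\alpha=x$ and $\tau=s^\beta\xi$, and the group is $\mu_\alpha$ acting by $s\mapsto\zeta s$. Now $s$ is a parameter on the curve $\{\tau=0\}$, which is \eqref{eq:curve}. So $\eta_i$ has order $\gamma_i$ in $s$. This proves that the action is \eqref{eq:action}, and the equations then give the congruence.

For general $\rho_i$, consider the space of $(\varepsilon,\tau,\eta)$ with $(\tau,\eta)\ne0$ satisfying
$$
\eta_i^{\alpha_i}-\eta_1^{\alpha_1}=c_i\tau^r+\varepsilon^{-rN}\rho_i(\varepsilon^N\tau,\varepsilon^{r\gamma_1}\eta_1,\dots,\varepsilon^{r\gamma_k}\eta_k).
$$
Its quotient by $\C^*\times\mu_\alpha$ is the weighted blowing up of $W/\mu_\alpha$. It is smooth along $\{\varepsilon=0\}$, and $\{\varepsilon\tau=0\}$ has normal crossings there. The divisor $\{\varepsilon=0\}$, with its group action and normal bundle, is independent of the $\rho_i$. Linearizing the finite stabilizers on slices, we find the same exceptional curve, self-intersection number and toric points as for $\rho_i=0$. The stabilizers in $\mu_\alpha$ of points with $\varepsilon\ne0$ small are trivial for the same reason.
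\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:insert}]
Let $M$ be the model of $X$ associated with $(\Gamma',V')$; the symbols $L$ and $q$ refer to it. Let $P\in A_v$ be the corner given by the new chain, and $D_P$ the component of $D$ through $P$. Since $\gcd(\gamma_1,\dots,\gamma_k)=1$, we can choose an odd prime $n\nmid qN$ of the form
$$
n=e_1\gamma_1+\dots+e_k\gamma_k,\qquad e_i\in\Z_{\ge0}.
$$
Fix $F\in L$ with $F\cdot A_u<0$ for all $u\in V'$. By Lemma~\ref{l:classes} there are Cartier divisors $Z$ and $Z'$ with horizontal parts $D-D_P$ and $D_P$. After adding multiples of the $qA_u$, we may assume that modulo $n$ every $Z_u$ is $1$ and every $Z'_u$ is $1$ or $2$, with different values on curves that meet. After adding a multiple of $nF$, we may also assume that $Z$ satisfies \eqref{eq:deep}.

Take $f$ with $\di(f)=Z+R$ as in Lemma~\ref{l:free}, and add $R$ to $D$. As in the proof of Proposition~\ref{p:genus},
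\begin{equation}\label{eq:onto}
(\di(f),Z')\colon\Lambda_Q\to(\Z/n)^2\quad\text{is surjective with kernel }n\Lambda_Q
\end{equation}
at every corner $Q$. Let $X_1=\{z^n=f\}$, and let $\varphi\colon M_1\to M$ be the model given by Lemma~\ref{l:cyclic}. Write $\varphi^*A_u=nA^1_u$ and put
$$
S=\sum_u Z'_uA^1_u,\qquad\text{so that}\qquad \varphi^*Z'=nS+\varphi^*D_P .
$$

Let $P_1$ be the corner over $P$. Since $n$ is prime to $\alpha$, we may write the action in \eqref{eq:corner} as $(\zeta^{n\beta}T,\zeta^nt)$. Near $P$ the function $f$ is a unit times a power of $T$ with exponent prime to $n$. Hence
$$
(M_1,P_1)=\C^2/\mu_\alpha,\qquad \zeta\cdot(\tau,t)=(\zeta^\beta\tau,\zeta^nt),\qquad \tau^n=T .
$$
Put $m=Z'_v$. Since $Z'$ is Cartier at $P$, we have $\beta m\equiv-1\pmod\alpha$. By Lemma~\ref{l:local} the monomial $\tau^{Nm+r}$ is then invariant, so it is a germ of a section of $\cO_{M_1}(-NS)$.

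Replacing $Z'$ by $Z'+jnF$ preserves all of this and replaces $S$ by $S+j\varphi^*F$. The divisor $-\varphi^*F$ is relatively ample. So we may assume that the sheaves
$$
\cO_{M_1}(-\varphi^*Z')\qquad\text{and}\qquad \mathcal I=\m_{P_1}^{\,rN+1}\cdot\cO_{M_1}(-NS)
$$
are generated by global sections, and that $H^1(\mathcal I)=0$. Let $h_1$ be a general section of the first sheaf. For $2\le i\le k$, let $h_i$ be general among the sections of $\cO_{M_1}(-NS)$ which are congruent to $c_i\tau^{Nm+r}$ modulo $\mathcal I$. To be precise, $h=(h_1,\dots,h_k)$ is a general point of a finite-dimensional affine space $\mathcal H$ whose directions generate these sheaves. All the $h_i$ belong to $\m_{X_1,o}$. We define $Y\subset X_1\times\C^k$ by
\begin{equation}\label{eq:Y}
y_1^{e_1}\cdots y_k^{e_k}=h_1,\qquad y_i^{\alpha_i}-y_1^{\alpha_1}=h_i\quad(2\le i\le k).
\end{equation}
Abbreviate these equations as $\Phi(y)=h$. For the weights $\gamma_i$, the map $\Phi$ is quasihomogeneous of degrees $(n,N,\dots,N)$, and $\Phi^{-1}(0)=\{0\}$. So $Y$ is a complete intersection germ, finite and flat over $X_1$ of degree $nN^{k-1}/\prod\gamma_i=n$.

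We now construct, near each point of $A^1=\sum A_u^1$, a normal surface which is finite over $M_1$ and agrees with $Y$ outside $A^1$.

\begin{clm}\label{clm:1}
Over a point of $A^1$ which is not a corner, this surface is smooth, and the pull-back of $A^1$ is a reduced smooth curve.
\end{clm}

Let $\xi$ be a local equation of $A^1_u$, and substitute $y_i=\xi^{\gamma_iS_u}\eta_i$. The equations become $\Phi(\eta)=\bar h$, where $\bar h_1=h_1/\xi^{nS_u}$ and $\bar h_i=h_i/\xi^{NS_u}$ are regular. Globally, the $\eta_i$ are fiber coordinates on the vector bundle $\mathcal V=\bigoplus\cO(-\gamma_iS)$ over the complement of the corners in $A^1_u$. At each point of this curve the value of $\bar h$ can be prescribed freely within $\mathcal H$. Therefore
$$
\{(\eta,h)\in\mathcal V\times\mathcal H\mid\Phi(\eta)=\bar h\}
$$
is an affine bundle over $\mathcal V$, and in particular smooth. Its general fiber over $\mathcal H$ is a smooth curve. This fiber is the Cartier divisor $\{\xi=0\}$ on the surface $\{\Phi(\eta)=\bar h\}$, so the surface is smooth along it.

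\begin{clm}\label{clm:2}
Over a corner $Q\ne P$ of $M$, this surface is the toric germ with lattice $n\Lambda_Q$.
\end{clm}

Let $U$ be this toric germ. By \eqref{eq:onto} it is a cyclic cover of degree $n$ of the germ of $M_1$ over $Q$. The linear form $Z'/n$ defines a monomial $s$ on $U$. Its divisor is the pull-back of $S$, and the Galois group multiplies it by the $n$-th roots of unity. As $S$ has no horizontal part, $U$ is unramified outside $A^1$.

The function $h_1/s^n$ is a unit on $U$, by the generality of $h_1$. For $i\ge2$ the function $h_i/s^N$ is regular. It transforms by a nontrivial character because $n\nmid N$, so it vanishes at the fixed point. Substitute $y_i=s^{\gamma_i}\eta_i$. At the fixed point the equations say that $\eta$ lies on the curve \eqref{eq:curve} and that $\sigma^n$ equals a nonzero constant. There are $n$ simple solutions, and the Galois group permutes them transitively. They extend to $n$ sections over $U$ by the implicit function theorem. Thus $Y$ is isomorphic to $U$ outside $A^1$.

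\begin{clm}\label{clm:3}
Over $P$, this surface is a quotient $W/\mu_\alpha$ as in Lemma~\ref{l:local}, and the preimage of $A_v$ is $\{\tau=0\}$.
\end{clm}

After multiplying $t$ by an invariant unit, we have
$$
h_1=\tau^{nm}t,\qquad h_i=\tau^{Nm}\bigl(c_i\tau^r+\rho_i(\tau,t)\bigr),\qquad \rho_i\in(\tau,t)^{rN+1}.
$$
Substitute $y_i=\tau^{\gamma_im}\eta_i$. The $y_i$ are invariant and $\beta m\equiv-1$, so $\mu_\alpha$ acts on $(\tau,\eta)$ by \eqref{eq:action}. The equations become
$$
\eta_1^{e_1}\cdots\eta_k^{e_k}=t,\qquad \eta_i^{\alpha_i}-\eta_1^{\alpha_1}=c_i\tau^r+\rho_i(\tau,t).
$$
Eliminating $t$, we obtain a germ $W$ of the required form.

\smallskip
The three claims show that $Y\setminus\{o\}$ is smooth. So $Y$ is an ICIS, and the local surfaces glue to the normalization $M'$ of $M$ in $Y$. The preimage $A'_u$ of $A_u$ is irreducible, because over a corner it has a single point and a single branch. The map $M'\to M$ has degree $n^2$ and pulls $A_u$ back to $nA'_u$. Hence $(A'_u)^2=A_u^2$.

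Away from $P$ the corners of $M'$ are isomorphic to those of $M$, and we resolve them by the same chains. The points over $R\cap A$ are already smooth. We resolve the point over $P$ by the graph $B$. This lowers $(A'_v)^2$ by $\beta/\alpha$, just as the chain in $\Gamma'$ does. Therefore $Y$ has graph $\Gamma(g)$ with $g_w=0$.

Finally, $\det(\partial\Phi/\partial y)$ is quasihomogeneous of degree
$$
\kappa=n+(k-1)N-\sum\gamma_i .
$$
By Claim~\ref{clm:1}, the determinant $\det(\partial\Phi/\partial\eta)$ does not vanish identically on $A'_{v_0}$. So \eqref{eq:adj} gives
$$
a_{v_0}(g)=n\,a_{v_0}(g')-(n-1)Z_{v_0}-\kappa Z'_{v_0}.
$$
If $N$ is odd, all $\gamma_i$ are odd. If $N$ is even, exactly one $\gamma_i$ is odd. In both cases $\kappa$ is even, which proves the last assertion.
\end{proof}

\begin{ex}\label{e:wahl}
Consider the splice diagram $(2,3,1;2,3,37)$, and let $v_0$ be the first node. For $X$ we can take $\C^2$, blown up with weights $(2,3)$, and for $D_P$ the curve $x_1^3=x_2^2$. The branch $B$ is the embedded resolution graph of an ordinary cusp, so $\alpha=r=1$ and $(\alpha_1,\alpha_2)=(2,3)$. Take $n=7$ and $f=x_1x_2$. Let $m$ be a large multiple of $6$ prime to $7$; then \eqref{eq:onto} holds for $Z'=mA+D_P$. The argument above applies to
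\begin{align*}
x_1x_2&=z^7,\\
y_1y_2^2&=(x_1^3-x_2^2)\,\phi,\\
y_2^3-y_1^2&=(x_1^3-x_2^2)^2\,\psi+\chi .
\end{align*}
Here $\phi,\psi,\chi$ are general quasihomogeneous polynomials in $(x_1,x_2,z)$, of degrees $7m-42$, $6m-84$ and $6m+1$ for the weights $(14,21,5)$. These equations define an ICIS in $\C^5$ with the intersection matrix of Wahl's diagram. All its exceptional curves other than $A_{v_0}$ are rational.
\end{ex}

\section{The main results}\label{s:main}

A single use of Proposition~\ref{p:genus} cannot change $\Theta$ modulo $n-1$. We therefore use it twice. The first prime is fixed and adjusts the residue class. The second depends on the genera that we want to reach.

\begin{proof}[Proof of Theorem~\ref{t:spread}]
Put $\Theta_0=\Theta(g^0)$ and $\Theta=\Theta(g)$, so that $\Theta-\Theta_0\in2L$. All implied constants below depend only on $\Gamma$, $V$ and $g^0$.

Fix an odd prime $p\nmid q$. Choose $Z_0\in\Theta_0+L$ and $Z'_0\in L$ satisfying the hypotheses of Proposition~\ref{p:genus} for $g^0$ and $p$. For instance, take the coefficients of $Z_0$ congruent to $1$, and those of $Z_0'$ alternately congruent to $1$ and $2$. Put
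$$
\Theta_*=p\,\Theta_0-(p-1)(Z_0+Z'_0)\ \in\ \Theta_0+2L .
$$
We may replace $Z'_0$ by $Z'_0+pF$ for any $F\in L$ with $F\cdot A_v\le0$ for all $v$. Hence every divisor
\begin{equation}\label{eq:first}
\Theta_1=\Theta_*-p(p-1)F
\end{equation}
with such an $F$ equals $\Theta(g^1)$ for the graph $\Gamma(g^1)$ of an ICIS.

We may assume $\min g_v\ge2$. Then $K_M+A$ has positive degree on every $A_v$, so the integers $a_v=a_v(g)$ are negative. They are also $O(\max g_v)$. By the prime number theorem for arithmetic progressions, the product of the primes up to $x$ which are congruent to $-1$ modulo $p(p-1)$ grows exponentially in $x$. So there is a prime $n$ with
\begin{equation}\label{eq:prime}
n\equiv-1\pmod{p(p-1)},\qquad n\nmid 6q\prod_v a_v,\qquad n=O\bigl(\log(2+\max g_v)\bigr).
\end{equation}
The numbers $(n-1)/2$ and $p(p-1)/2$ are coprime. Since $\Theta_*-\Theta\in2L$, we can choose $F\in L$ in \eqref{eq:first}, with coefficients $O(n)$, such that
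$$
\Theta_1-\Theta\in(n-1)L .
$$
Adding to $F$ the multiple by $n-1$ of a fixed element of $L$ with sufficiently negative degrees, we also get $F\cdot A_v\le0$ for all $v$. We obtain an ICIS with graph $\Gamma(g^1)$, where $g^1_v=O(n)$.

Now put
$$
G=\Theta_1+\frac{\Theta_1-\Theta}{n-1}.
$$
This is a Cartier divisor with horizontal part $D$, and $n\Theta_1-(n-1)G=\Theta$. In particular $G_v\equiv a_v\pmod n$. Choose $\lambda_v\in\{2,3\}$ with different values on curves that meet. Since $n\nmid q$, there is a divisor $Z'\in L$ with
$$
Z'_v\equiv\lambda_va_v\pmod n,\qquad |Z'_v-G_v/2|\le qn .
$$
Put $Z=G-Z'$. Modulo $n$ we have
$$
Z_v\equiv(1-\lambda_v)a_v,\qquad Z_vZ'_w-Z_wZ'_v\equiv(\lambda_w-\lambda_v)a_va_w .
$$
So the congruence hypotheses of Proposition~\ref{p:genus} hold. Moreover, both $-Z\cdot A_v$ and $-Z'\cdot A_v$ are of the form
$$
-\tfrac12\,G\cdot A_v+O(n)=\frac{g_v}{n-1}+O(n).
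$$
Since $g^1_v=O(n)$, inequality \eqref{eq:deep} holds for $g^1$ as soon as $\min g_v$ exceeds a fixed multiple of $n^2$. By \eqref{eq:prime} this is the case for all $C$-large $g$, if $C$ is big enough. Proposition~\ref{p:genus} then gives an ICIS with graph $\Gamma(g)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
A complete intersection is Gorenstein, so the condition is necessary. For the converse we use induction on $\#V$, starting with Proposition~\ref{p:star} and applying Theorem~\ref{t:insert}. This shows that some $\Gamma(g^0)$ is the graph of an ICIS. If $\det\Gamma$ is even, it gives two such vectors $g^0$, one for each parity of $a_{v_0}(g^0)$.

Let $\Gamma(g)$ be numerically Gorenstein. By Lemma~\ref{l:classes}\,(2), we have $\Theta(g)-\Theta(g^0)\in2L$ for one of these at most two vectors. Theorem~\ref{t:spread} now applies. Its proof adds four variables to a singularity that was chosen independently of $g$, so the embedding dimension is bounded.
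\end{proof}

Corollary~\ref{c:unimodular} is the case $\det\Gamma=1$.

\begin{rem}
If $V=\{v_0\}$, Condition~\ref{c:cyclic} says that the link is Seifert fibered with pairwise coprime multiplicities. For fixed Seifert invariants and Euler number of this kind, only finitely many genera give a numerically Gorenstein link which is not the link of a complete intersection. The simple elliptic singularities of degree at least $5$ show that such exceptions do occur.
\end{rem}

\begin{rem}
Let $\Gamma$ be any negative definite tree of odd determinant. The proof of Lemma~\ref{l:classes}\,(2) shows that any two integral cycles $K(g)$ differ by twice an integral cycle. So Theorem~\ref{t:spread} gives an alternative: either no $\Gamma(g)$ is the graph of an ICIS, or, for a suitable $C$, every numerically Gorenstein $\Gamma(g)$ with $C$-large $g$ is. We know no tree for which the first case occurs.
\end{rem}

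\end{document}
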